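\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\n}{\mathbf{n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[A Dehn invariant for partition bijections]{A Dehn invariant for partition bijections and the Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A17; Secondary: 05A19, 11P82, 11P84.\\
{\em Key words and phrases.} Partition identity; Bijective proof; Rogers--Ramanujan identities; Involution principle; Warnaar's bijection.}

\begin{document}
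\begin{abstract}
Sandon and Zanello proved their colored partition identities by a finite chain of bijections and cancellations. We give a precise model for proofs of this kind, in which every identity between sums of infinite products, and every identity between Nahm sums, is granted as a single step. We show that in this model the Rogers--Ramanujan identities cannot be proved without canceling a set exponentially larger than what remains. The obstruction is an analogue of Dehn's invariant, and it is complete: one identity of Rogers--Ramanujan type follows from others if and only if a certain product of sines lies in the field generated by their products of sines and the square roots of the positive integers.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the classical bijective method of partition theory can go. It was prompted by the work \cite{SZ1,SZ2} of C. Sandon and F. Zanello, who, following S. Kim \cite{Ki}, took up B. C. Berndt's problem \cite{Be} of proving combinatorially the colored partition identities that come from modular equations. (For analytic proofs of identities conjectured in \cite{SZ2}, see \cite{BB,BZh}.) Their proofs have a shape that is familiar throughout the subject \cite{Pak1}. A classical bijection, in their case that of S. O. Warnaar \cite{Wa}, trades partitions for lattice points and tuples of smaller partitions. These are rearranged, sets that occur on both sides are canceled, and after finitely many moves the other side of the identity appears.

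The natural test of this method is the pair of Rogers--Ramanujan identities,
\begin{equation}\label{rr}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}.
\end{equation}
The bijections of A. Garsia and S. Milne \cite{GM} and of D. Bressoud and D. Zeilberger \cite{BZ} use the involution principle to cancel a set that is exponentially larger than the one being counted. In the negative direction, the closest earlier result is stated by I. Pak in \cite[Theorem 3.1]{Pak3} (see also \cite{Pak2}): there is no Rogers--Ramanujan bijection composed of certain piecewise $GL(2,\Z)$ maps of Ferrers diagrams. The argument is that such maps act piecewise linearly on limit shapes. It does not apply once we admit maps such as Glaisher's, or arbitrary bijections for modular equations.

Here we admit all of these. We work with subtraction-free $q$-hypergeometric sums, and we grant the following as single steps, however they may be proved: all identities between sums of infinite products; all identities between sums of Nahm type; and identities with a free parameter, subject to a uniformity condition. We also allow common factors to be canceled, as well as common summands that are not exponentially larger than what remains. An identity obtained in finitely many steps is called \emph{elementary}. The precise definitions are in Section 2.

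To a product $P=\prod_{a=1}^M(q^a;q^M)_\infty^{-e_a}$ with $e_a=e_{M-a}$ we attach the number
\begin{equation}\label{xi}
\xi(P)=\prod_{0<a<M/2}\Big(2\sin\frac{\pi a}M\Big)^{e_a}.
\end{equation}
Our main result, Theorem \ref{main}, says that an identity of Rogers--Ramanujan type follows from a given set of such identities if and only if its number $\xi$ lies in the field generated by theirs and by $\sqrt2,\sqrt3,\sqrt5,\dots$. Thus neither identity in (\ref{rr}) is elementary, although each follows from the other and the square of either one is elementary. We also determine which Andrews--Gordon--Bressoud identities are elementary, and show that no finite set of identities of Rogers--Ramanujan type implies all the others.

The proof follows the pattern of M. Dehn's solution \cite{De} of Hilbert's third problem. Comparing the two sides of an identity as $q\to1$ is a standard technique (see \cite{Za}), but by itself it cannot obstruct a true identity. We separate from the asymptotic constant a product of Gamma values, which comes from the parts that are repeated very often, and we apply a field automorphism to that product alone. The Gamma values are read off from limit laws for the number of parts, of the kind first found by P. Erd\H os and J. Lehner \cite{EL}.

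Our theorem concerns finite chains of the steps just described. It does not exclude every conceivable direct bijection; Remark \ref{scope} explains what lies outside its scope.

\section{Preliminary results}

We use the standard notation of \cite{An,GR}. Throughout, $q=e^{-t}$, asymptotic statements refer to $t\to0^+$, and $C$, $\delta$ are positive constants independent of $t$. We first describe the sets through which a proof may pass.

\begin{definition}\label{term}
A \emph{term} is an expression
$$T=\sum_{\n\in\Omega}\ \sum_{m_1,\dots,m_e\ge0}q^{Q(\n)+\alpha_1m_1+\dots+\alpha_em_e}\,F_1F_2\cdots F_p .$$
Here $\Omega\neq\emptyset$ is the set of integer points of a rational polyhedron in $\mathbb R^d$, and the $\alpha_k$ are positive integers. The polynomial $Q$ has degree at most two, and on $\Omega$ it takes nonnegative integer values and satisfies $Q(\n)\ge\delta|\n|^2-C$. Each factor $F_j$ is of one of the types
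$$\text{(I)}\ \ \frac1{(q^a;q^b)_\ell},\qquad
\text{(II)}\ \ \frac{(q^{ra};q^{rb})_\ell}{(q^a;q^b)_\ell},\qquad
\text{(III)}\ \ \qb{\ell_1+\ell_2}{\ell_1}_{q^b},$$
with integers $a,b\ge1$ and $r\ge2$. Call a function of $\n$ \emph{admissible} if it is affine, has integer coefficients and is nonnegative on $\Omega$. In type III, $\ell_1$ and $\ell_2$ are admissible. In type II, $a$ may also be a positive admissible function. The \emph{length} $\ell$ is $\infty$, or $\ell_0(\n)$, or $\ell_0(\n)+\rho m_k$, with $\ell_0$ admissible and $\rho$ a positive integer. We call the $m_k$ \emph{free indices}, and require each of them to occur in some length.

A \emph{product} is a term with $d=e=0$. A \emph{family} is a nonempty finite formal sum of terms. Families are added and multiplied in the obvious way.
\end{definition}

Type I counts the partitions into the parts $a+bj$, $0\le j<\ell$. Type II counts those in which each part occurs fewer than $r$ times, and type III counts partitions in a box. So a term counts tuples of integers and partitions. We give a tuple of size $N$ in a family $A$ the probability $q^N/A$.

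The \emph{ends} of a term $T$ are the following pairs, listed with multiplicity:
\begin{itemize}
\item $(a,b)$, for each factor of type I whose length is infinite or unbounded;
\item $(\alpha_k,\beta_k)$, for each free index, where $\beta_k$ is the least value of $b\rho$ among the factors that contain $m_k$.
\end{itemize}
An end $(a,b)$ is \emph{ramified} if $b\nmid a$, and a family is \emph{unramified} if none of its terms has a ramified end. We put
$$\Gamma(T)=\prod_{\text{ends }(a,b)}\Gamma(a/b).$$
Nahm sums with a positive definite quadratic form, theta series, and generating functions for colored partitions into distinct parts are all unramified. So are the left sides of (\ref{rr}), while the right sides are not.

\begin{lemma}\label{free}
Let $m$ be a free index with end $(\alpha,\beta)$. Write the product of the factors containing $m$ as $e^{-\Phi(m)}$ times its limit for $m\to\infty$. Suppose that $|\n|\le C/t$. Then there is $\theta=\theta(\n,t)$, bounded between two positive constants, such that for each fixed $x$ with $\operatorname{Re}x>0$, uniformly in $\n$,
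$$\sum_{m\ge0}q^{xm}e^{-\Phi(m)}=\frac1{\beta t}\Big(\frac t\theta\Big)^{x/\beta}\big(\Gamma(x/\beta)+o(1)\big).$$
Moreover, given $\n$, we have $tm\to\infty$ in probability, uniformly in $\n$.
\end{lemma}

\begin{proof}
A factor contributes $\sum_{j\ge\ell_0+\rho m}g(q^{a+bj})$ to $\Phi(m)$, where
\begin{equation}\label{g}
g(y)=-\log(1-y)\quad\text{or}\quad g(y)=\log(1+y+\dots+y^{r-1}),
\end{equation}
according to its type. In both cases $g(y)\ge y/2$ on $[0,1)$, and $g(y)\sim y$ as $y\to0$. Let $\theta$ be the sum of $q^{a+b\ell_0}/b$ over the factors with $b\rho=\beta$, and set $u=\theta q^{\beta m}/t$. Then $\Phi(m)\ge u/2$ for all $m$, and $\Phi(m)=u+o(1)$ when $u$ is bounded. Also, $q^{xm}=(tu/\theta)^{x/\beta}$, and $\log u$ decreases from $\log(\theta/t)$ in steps of $\beta t$. After removing the stated prefactor we have a Riemann sum, which tends to $\int_0^\infty u^{x/\beta}e^{-u}\,du/u$ by dominated convergence. For $x=\alpha$ the same domination shows that $u$ is bounded in probability, which gives the last assertion.
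\end{proof}

\begin{lemma}\label{growth}
Let $T$ be a term.
\begin{enumerate}
\item[(i)] There are $C$ and $\delta$ such that, with probability tending to $1$, we have $|\n|\le C/t$, and $\ell_0(\n)\ge\delta/t$ for every factor of type I whose length is an unbounded function $\ell_0(\n)$. We call such an $\n$ \emph{typical}.
\item[(ii)] There is a number $\gamma(T)$ such that $\log T=\gamma(T)/t+O(\log(1/t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(\n)$ be the sum over the free indices. Each factor lies between $1$ and $1/(q;q)_\infty\le e^{\pi^2/6t}$, so $q^{Q(\n)}\le W(\n)\le q^{Q(\n)}e^{O(1/t)}$. Hence, if $C$ is large, the points with $|\n|>C/t$ have exponentially small total probability.

Let $\mathcal C$ be the recession cone of the polyhedron. It is generated by integer vectors, and each of $\Omega$ and $\mathcal C$ lies within a bounded distance of the other. Fix an integer vector $v$ in the relative interior of $\mathcal C$, divisible by all the bases $b$. Then $\Omega+v\subseteq\Omega$. Adding $v$ does not decrease an admissible function, and it increases an unbounded one by at least $1$.

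(i) Let $\delta<1$ and $k=\lfloor\delta/t\rfloor$. Suppose that $|\n|\le C/t$, and that a given factor as in the statement has $\ell_0(\n)<\delta/t$. Replace $\n$ by $\n+kv$, keeping the free indices fixed. That factor acquires at least $k$ new parts of size at most $3b\delta/t$, so it is multiplied by at least $(3b\delta)^{-k}$. No factor of type I or III decreases. A factor of type II loses $O(k)$ parts, each of which contributed at most $r$. The power $q^{Q}$ is multiplied by $e^{O(k)}$. The implied constants do not depend on $\delta$. So, if $\delta$ is small enough, then $W(\n+kv)\ge2^kW(\n)$. As translation is injective, these points $\n$ have total probability at most $2^{-k}$.

(ii) Let $|\n|\le C/t$. By Lemma \ref{free}, we change $\log W(\n)$ by $O(\log(1/t))$ if we delete the free indices and make the lengths containing them infinite. A factor of type III is a quotient formed from three factors of type I. By monotonicity, the logarithm of a factor of type I or II is
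$$\frac1{bt}\int_{ta}^{ta+tb\ell}g(e^{-y})\,dy+O(\log(1/t)),$$
with $g$ as in (\ref{g}). Moving an endpoint by $O(t)$ within $[0,\infty)$ does not affect this estimate. Therefore
$$\log W(\n)=t^{-1}\Sigma(t\n')+O(\log(1/t))$$
whenever $\n'\in\mathcal C$ is at bounded distance from $\n$. Here $\Sigma$ is a fixed function on $\mathcal C$, namely a bounded continuous function minus the quadratic part of $Q$. It attains a maximum $\gamma(T)$, and we may assume that $C$ exceeds the norm of a maximizer. Since there are $O(t^{-d})$ points $\n$ to consider, (ii) follows.
\end{proof}

The \emph{growth} $\gamma(A)$ of a family is the largest growth $\gamma(T)$ of its terms, and the terms that attain it are \emph{dominant}.

Next we introduce a parameter. In each term of a family $X$, multiply the summand by $z^{\lambda(\n)+\sum c_km_k}$, where $\lambda$ is affine with integer coefficients. In each factor of type I or II, give every part a weight $z^c$; that is, replace $q^a$ by $z^cq^a$. The exponents are arbitrary integers, and may vary with the term and the factor. Every end $(a,b)$ now carries an exponent $c$. We call the resulting series $X(z)$ a \emph{refinement} of $X$ if
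\begin{itemize}
\item each ramified end of a dominant term has $c\ne0$; and
\item the multiset of the triples $(a\bmod b,\,b,\,c)$, taken over the ends with $c\ne0$, is the same for all the dominant terms of $X$.
\end{itemize}
This multiset is the \emph{profile} of $X(z)$.

For series $X=\sum x_{k,N}z^kq^N$ and $Y=\sum y_{k,N}z^kq^N$ with nonnegative coefficients, write $X\doteq Y$ if, for some $\delta$ and all small $t$,
$$\sum|x_{k,N}-y_{k,N}|\,q^N\le e^{-\delta/t}\sum x_{k,N}\,q^N.$$
This includes the case $X=Y$. It means that there is a bijection preserving $k$ and $N$ once a set of exponentially small probability is discarded.

\begin{definition}\label{step}
A \emph{step} is a pair of families $X$, $Y$ of one of the following kinds.
\begin{enumerate}
\item[(P)] $X$ and $Y$ are sums of products, and $X\doteq Y$.
\item[(R)] $X$ and $Y$ have refinements with $X(z)\doteq Y(z)$. The two profiles need not agree.
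\end{enumerate}
Let $\mathcal I$ be a set of identities between families. Let $\sim$ be the smallest equivalence relation on families that contains $\mathcal I$ and all steps, and obeys these rules:
\begin{enumerate}
\item[(a)] if $A\sim B$, then $A+Z\sim B+Z$ and $AZ\sim BZ$ for every family $Z$;
\item[(b)] if $kTA\sim kTB$ for a term $T$ and an integer $k\ge1$, then $A\sim B$;
\item[(c)] if $A+Z\sim B+Z$ and $\gamma(Z)\le\gamma(A)$, then $A\sim B$.
\end{enumerate}
An identity $A=B$ \emph{follows from} $\mathcal I$ if $A\sim B$. It is \emph{elementary} if it follows from $\emptyset$.
\end{definition}

\begin{remark}\label{examples}
Every identity between unramified families is a step (R), with $z$ absent. This covers Warnaar's bijection, which gives
$$(-q^a,-q^{b-a};q^b)_\infty=\sum_{n\in\Z}\frac{q^{b\binom n2+an}}{(q^b;q^b)_\infty}.$$
It also covers the identities proved or conjectured in \cite{SZ1,SZ2}, the core--quotient decomposition, the removal of staircases, and the pentagonal number theorem with its negative terms moved to the other side. The identities proved by Glaisher's bijection, and modular equations written as relations between products, are steps (P).

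The basic moves on ramified factors are steps (R). They are conjugation, the Durfee dissection, the sorting of parts by residue, and the division of multiplicities by $r$. With $x=zq^a$ and $y=q^b$, they read
\begin{gather*}
\frac1{(x;y)_\infty}=\sum_{m\ge0}\frac{x^m}{(y;y)_m},\qquad
\frac1{(x;y)_\ell}=\sum_{n=0}^{\ell}\qb{\ell}{n}_y\frac{x^ny^{n(n-1)}}{(x;y)_n},\\
\frac1{(x;y)_{r\ell}}=\prod_{j=0}^{r-1}\frac1{(xy^j;y^r)_\ell},\qquad
\frac1{(x;y)_\ell}=\frac{(x^r;y^r)_\ell}{(x;y)_\ell}\cdot\frac1{(x^r;y^r)_\ell},
\end{gather*}
where $\ell$ is admissible or infinite. They remain steps when applied to one factor inside a term, since we can give the exponent $c=1$ to the ramified ends that are not touched.

Ramified ends can disappear in a step. For instance, adding two of Ramanujan's forty identities \cite{Forty} gives
$$\frac2{(q,q^4;q^5)_\infty(q^4,q^{16};q^{20})_\infty}=(-q;q^2)_\infty^2+(-q^5;q^{10})_\infty^2\,\frac{(q^{10};q^{10})_\infty}{(q^2;q^2)_\infty}.$$
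\end{remark}

The next lemma gives the limit law of the statistic marked by $z$.

\begin{lemma}\label{law}
Let $X(z)$ be a refinement with profile $\{(a_i,b_i,c_i)\}$, where $0<a_i\le b_i$. Put
$$\kappa=\sum_i\frac{c_i}{b_i},\qquad G(s)=\prod_i\Gamma\Big(\frac{a_i+c_is}{b_i}\Big).$$
Every sequence $t\to0$ has a subsequence along which, for all purely imaginary $s$,
$$t^{-\kappa s}\,\frac{X(q^s)}{X(1)}\longrightarrow G(s)f(s),\qquad f(s)=\sum_{j=1}^JR_j(s)\int e^{-sx}\,d\mu_j(x).$$
Here the $\mu_j$ are finite measures of compact support on $\mathbb R$, and the $R_j$ are rational functions whose poles are real and nonzero.
\end{lemma}

\begin{proof}
The ratio $X(q^s)/X(1)$ is the expectation of $q^{s\nu}$, where $\nu$ is the exponent of $z$. Since $|q^{s\nu}|=1$, we may restrict to the dominant terms and to typical $\n$. Fix the term and $\n$. The partitions in the various factors are independent once the free indices are also fixed. We list the contributions to the expectation. All errors are uniform in $\n$.

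First, $t\lambda(\n)$ is bounded.

In a factor of type II, the multiplicity of a part $k$ has mean and variance $O(q^k)$. So the number $L$ of parts has mean and variance $O(1/t)$, and $tL$ equals its bounded mean up to $o(1)$ in probability. If the length contains a free index $m$, then, as $tm\to\infty$, this mean differs by $o(1)$ from its value for infinite length.

A factor of type I of bounded length $\ell$ contributes $\prod_{j<\ell}(a+bj)/(a+bj+cs)+o(1)$. Only finitely many such rational functions occur.

Any other factor of type I has $\ell\ge\delta/t$ with probability tending to $1$. It contributes
$$\frac{(q^a;q^b)_\ell}{(q^{a+cs};q^b)_\ell}
=\frac{\Gamma((a+cs)/b)}{\Gamma(a/b)}\Big(\frac{bt}{1-q^{b\ell}}\Big)^{cs/b}+o(1).$$
This follows from the limit $\Gamma_q\to\Gamma$ and from $(yq^u;q)_\infty/(y;q)_\infty\to(1-y)^{-u}$, which is uniform for $y$ in compact subsets of $[0,1)$; see \cite[Sections 1.3 and 1.10]{GR}. If $\ell$ contains a free index, we may replace $q^{b\ell}$ by $0$.

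None of these contributions now depends on the free indices. By Lemma \ref{free}, a free index with end $(a,b)$ and exponent $c$ therefore contributes
$$\frac{\Gamma((a+cs)/b)}{\Gamma(a/b)}\Big(\frac t\theta\Big)^{cs/b}+o(1).$$

Reducing $a$ to its representative in $(0,b]$ takes a polynomial factor out of $\Gamma((a+cs)/b)$. Thus the conditional expectation is $t^{\kappa s}G(s)R(s)e^{-sH}+o(1)$, where $R$ belongs to a finite list $R_1,\dots,R_J$ and $H$ is real and bounded. Both $R$ and $H$ depend only on the term, $\n$ and $t$. Choose the subsequence so that, for each $j$, the distribution of $H$ on the event $R=R_j$ converges weakly, and call the limit $\mu_j$.
\end{proof}

Our last preliminary result concerns three subfields of $\mathbb R$. Let $E$ be the field of the real numbers that lie in some cyclotomic field. Let $E_0=\Q(\sqrt2,\sqrt3,\sqrt5,\dots)\subset E$. Let $K$ be generated by $\sqrt\pi$ and all the positive real roots of positive rational numbers.

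\begin{lemma}\label{field}
Every automorphism of $E$ that fixes $E_0$ pointwise extends to an automorphism of $\mathbb C$ that fixes $K$ pointwise.
\end{lemma}

\begin{proof}
We first show that $K\cap E=E_0$. Let $x\in K\cap E$. Since $\pi$ is transcendental, $x$ lies in a field $\Q(p_1^{1/n},\dots,p_k^{1/n})$ with distinct primes $p_i$. By Besicovitch's theorem \cite{Bes}, this field has degree $n^k$. So we can write uniquely $x=\sum_ux_u$, where $u\in(\Z/n\Z)^k$ and $x_u\in\Q\prod_ip_i^{u_i/n}$. The conjugates of $x$ are the sums $\sum_u\psi(u)x_u$, for the characters $\psi$ of $(\Z/n\Z)^k$. They are all real, whence $x_u=x_{-u}$. Therefore $x_u=0$ unless $2u=0$, and $x\in E_0$.

As $E/E_0$ is Galois, restriction is an isomorphism $\operatorname{Gal}(KE/K)\to\operatorname{Gal}(E/E_0)$. Finally, every automorphism of a subfield of $\mathbb C$ extends to $\mathbb C$.
\end{proof}

\section{The invariant and the identities of Rogers--Ramanujan type}

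We now construct the invariant, and then show that it decides when one identity of Rogers--Ramanujan type follows from others. Let $\sigma$ be an automorphism of $\mathbb C$ that fixes $K$ pointwise. For a family $A=\sum_jT_j$, define a function of $t$ by
$$A^\sigma=\sum_j\frac{\sigma(\Gamma(T_j))}{\Gamma(T_j)}\,T_j .$$
It depends on the family, and not only on its power series. Clearly,
$$(A+B)^\sigma=A^\sigma+B^\sigma,\qquad(AB)^\sigma=A^\sigma B^\sigma,\qquad A^\sigma=O(A),$$
and $A^\sigma=A$ if $A$ is unramified. Write $A\equiv_\sigma B$ if both $A-B$ and $A^\sigma-B^\sigma$ are $O(t^NA)$ for every $N$. This is an equivalence relation.

\begin{lemma}\label{P}
If $X,Y$ is a step \textup{(P)}, then $X\equiv_\sigma Y$.
\end{lemma}

\begin{proof}
The Mellin transform of $-\log(q^a;q^b)_\infty$ is $\Gamma(s)\zeta(s+1)b^{-s}\zeta(s,a/b)$. Its residues give the classical asymptotic expansion
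$$\frac{\pi^2}{6bt}+\Big(\frac ab-\frac12\Big)\log(bt)+\log\frac{\Gamma(a/b)}{\sqrt{2\pi}}
+\sum_{k\ge1}\frac{(-bt)^k}{k!}\,\zeta(1-k)\,\zeta(-k,a/b),$$
in which the last series has rational coefficients. An infinite factor of type II is a quotient of two infinite factors of type I with the same ratio $a/b$, so its Gamma values cancel. A finite factor has a Laurent expansion in $t$ over $\Q$. Hence, for a product $T$, the function $e^{-\gamma(T)/t}T/\Gamma(T)$ has a full asymptotic expansion in rational powers of $t$, with coefficients in $K$.

Let $\gamma=\gamma(X)=\gamma(Y)$. It follows that we obtain the expansion of $e^{-\gamma/t}(X^\sigma-Y^\sigma)$ by applying $\sigma$ to the coefficients of the expansion of $e^{-\gamma/t}(X-Y)$. These coefficients are all zero, because $X\doteq Y$.
\end{proof}

\begin{lemma}\label{R}
If $X,Y$ is a step \textup{(R)}, then $X\equiv_\sigma Y$.
\end{lemma}

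\begin{proof}
We use the notation of Lemma \ref{law} for $X$, and primed letters for $Y$. For each dominant term $T$ of $X$, the number $\Gamma(T)$ is a rational multiple of $\prod\Gamma(a_i/b_i)$, and similarly for $Y$. The other terms are exponentially small in comparison. So it suffices to prove that
\begin{equation}\label{goal}
\prod_i\Gamma(a_i/b_i)\Big/\prod_i\Gamma(a_i'/b_i')\in K.
\end{equation}

Choose a sequence of values of $t$ along which Lemma \ref{law} applies to both sides. Since $X(z)\doteq Y(z)$, for imaginary $s$ we have
$$t^{(\kappa-\kappa')s}G(s)f(s)\longrightarrow G'(s)f'(s).$$
If $\kappa\ne\kappa'$, the integral of the left side over a short imaginary segment at $0$ tends to zero, by the Riemann--Lebesgue lemma. This is impossible, because $G'(0)f'(0)=1$. Hence $\kappa=\kappa'$, and $Gf=G'f'$ as meromorphic functions on $\mathbb C$.

For real $s$, put
$$m(s)=\#\{i:\ c_i>0,\ (a_i+c_is)/b_i\in\Z\},$$
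and define $m'(s)$ likewise. Both functions have period $L$, where $L$ is a common multiple of all the $b_i$ and $b_i'$. For $s$ sufficiently negative, they are the orders of the poles of $G$ and $G'$ at $s$.

We claim that $m=m'$. Suppose, say, that $m(s_0)>m'(s_0)$. By periodicity we may take $s_0$ far to the left, beyond all the poles of the $R_j$ and $R_j'$. Then $Gf=G'f'$ shows that $f(s_0-Lw)$ vanishes for $w=0,1,2,\dots$. As a function of $w$, it is holomorphic and of exponential type for $\operatorname{Re}w\ge0$, and it grows at most polynomially on the imaginary axis. By Carlson's theorem \cite[Section 5.8]{Ti}, such a function is identically zero. This contradicts $G(0)f(0)=1$, and the claim follows.

For $c_i>0$, apply Gauss's multiplication formula
$$\Gamma(x)=(2\pi)^{(1-k)/2}\,k^{x-1/2}\prod_{j=0}^{k-1}\Gamma\Big(\frac{x+j}k\Big)$$
with $x=a_i/b_i$ and $k=c_iL/b_i$. It shows that, modulo $K^\times$, the number $\Gamma(a_i/b_i)$ is the product of the $\Gamma(-s/L)$ over $s=-(a_i+jb_i)/c_i$, $0\le j<k$. These values of $s$ represent, once each, the classes modulo $L$ on which $(a_i+c_is)/b_i\in\Z$. Also, $\Gamma(x+1)/\Gamma(x)\in\Q^\times$ for rational $x>0$. Thus $\prod_{c_i>0}\Gamma(a_i/b_i)$ is determined modulo $K^\times$ by $m$ and $L$, and so it agrees with the corresponding product for $Y$. Replacing $z$ by $1/z$ gives the same conclusion for the negative exponents. This proves (\ref{goal}).
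\end{proof}

\begin{theorem}\label{dehn}
Suppose that $X\equiv_\sigma Y$ for every identity $X=Y$ in $\mathcal I$. If $A=B$ follows from $\mathcal I$, then $A\equiv_\sigma B$.
\end{theorem}

\begin{proof}
By Lemmas \ref{P} and \ref{R}, we only need to check that $\equiv_\sigma$ obeys the three rules of Definition \ref{step}. Rule (a) holds because $Z^\sigma=O(Z)$. Rule (b) holds because $T^\sigma$ is a nonzero constant multiple of $T$. In rule (c), Lemma \ref{growth} gives $Z=O(t^{-C}A)$, so an error $O(t^N(A+Z))$ is $O(t^{N-C}A)$.
\end{proof}

A \emph{symmetric product} of modulus $M$ is a product $P=\prod_{a=1}^M(q^a;q^M)_\infty^{-e_a}$ of factors of type I, with integers $e_a\ge0$ and $e_a=e_{M-a}$ for $0<a<M$. An \emph{identity of Rogers--Ramanujan type} is an equality of power series $S=P$, where $S$ is an unramified family and $P$ is a symmetric product. The number $\xi(P)$ defined in (\ref{xi}) lies in $E$.

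To prove that our invariant is complete, we need to adjust asymptotics by unramified products. Say that a function of $q$ has \emph{data} $(c,k,g,h)$ if at $q=e^{-w}$ it equals
$$c\,\Big(\frac w{2\pi}\Big)^{k/2}\exp\Big(\frac{g\pi^2}{6w}-hw\Big)\big(1+O(e^{-\delta/|w|})\big),\qquad w\to0,\quad|\arg w|\le\frac\pi4 .$$

\begin{lemma}\label{data}
\begin{enumerate}
\item[(i)] A symmetric product $P$ has data $(c(P),k,g,h)$, with $k\in\Z$ and $g,h\in\Q$, and $c(P)\xi(P)$ is the square root of a positive rational number.
\item[(ii)] For all integers $D\ge1$ and $k$, and all $g,h\in\Q$, some quotient of two unramified products has data $(\sqrt D,k,g,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<a<b$, put $h_{a,b}=a^2/2b-a/2+b/12$. The transformation formulas for the eta and theta functions give the first two lines of the following table. The third line is the quotient of the second lines for $(a,b)$ and $(2a,2b)$.
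$$\begin{array}{l|l}
\text{function}&\text{data}\\ \hline
H_b=1/(q^b;q^b)_\infty&(\sqrt b,\ 1,\ 1/b,\ b/24)\\
1/(q^a,q^{b-a};q^b)_\infty&(1/(2\sin(\pi a/b)),\ 0,\ 2/b,\ h_{a,b})\\
F_{a,b}=(-q^a,-q^{b-a};q^b)_\infty&(1,\ 0,\ 1/b,\ -h_{a,b})
\end{array}$$
Since $1/(q^b;q^{2b})_\infty=H_b/H_{2b}$, part (i) follows.

For (ii), start with $H_DH_1^{k-1}$, and correct $g$ by integer powers of the $F_{1,b}$. For $b\ge3$, the quotient $qF_{1,b}^2/F_{2,b}^2$ has data $(1,0,0,3/b)$. The numbers $3/b$ generate the additive group $\Q$, so these quotients correct $h$.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal I=\{S_i=P_i\}$ be a set of identities of Rogers--Ramanujan type, and let $E_{\mathcal I}$ be the field generated over $\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ by the numbers $\xi(P_i)$. Then an identity $S=P$ of Rogers--Ramanujan type follows from $\mathcal I$ if and only if $\xi(P)\in E_{\mathcal I}$.

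In particular, $S=P$ is elementary if and only if $\xi(P)$ is a rational linear combination of square roots of positive integers.
\end{theorem}

\begin{proof}
Euler's reflection formula gives $\Gamma(P)\xi(P)\in K^\times$. Hence $P^\sigma=\big(\xi(P)/\sigma(\xi(P))\big)P$, while $S^\sigma=S$. So $S\equiv_\sigma P$ if and only if $\sigma$ fixes $\xi(P)$, and the same holds for each $S_i=P_i$.

Suppose that $\xi(P)\notin E_{\mathcal I}$. Then some automorphism of $E$ fixes $E_{\mathcal I}$ pointwise and moves $\xi(P)$. Extend it to $\sigma$ by Lemma \ref{field}. By Theorem \ref{dehn}, $S=P$ does not follow from $\mathcal I$.

Conversely, suppose that $\xi(P)\in E_{\mathcal I}$. By Lemma \ref{data}(i), $c(P)$ lies in the field generated over $E_0$ by the $c(P_i)$. As these numbers are algebraic, we can write
$$c(P)=\sum_jr_j\sqrt{D_j}\;c(\Pi_j).$$
Here the $r_j$ are nonzero rationals, the $D_j$ are positive integers, each $\Pi_j$ is a possibly empty monomial in the $P_i$, and $c$ is extended multiplicatively. By Lemma \ref{data}(ii), after taking a common denominator, there are unramified products $U_j$ and $V$ such that $\Pi_jU_j/V$ has the same data as $P$, except that its constant is $\sqrt{D_j}\,c(\Pi_j)$. Let $k$ be a common denominator of the $r_j$, and put
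$$T=\frac V{(q;q)_\infty},\qquad Y=\sum_{r_j>0}\frac{kr_j\,\Pi_jU_j}{(q;q)_\infty},\qquad Z=\sum_{r_j<0}\frac{k|r_j|\,\Pi_jU_j}{(q;q)_\infty}.$$
We omit $Z$ if its sum is empty. All the terms of $Y$ and $Z$ have growth $\gamma=\gamma(TP)$.

We claim that $kTP+Z\doteq Y$. The difference is
$$\Delta(x)=\frac k{(x;x)_\infty}\Big(V(x)P(x)-\sum_jr_j\Pi_j(x)U_j(x)\Big),$$
and we estimate it on the circle $|x|=q$. A product has nonnegative coefficients, so its modulus at $x$ is at most its value at $q$. If $|\arg x|\le t$, the main terms cancel, and the expression in parentheses is $O(e^{-\delta/t}V(q)P(q))$. If $|\arg x|\ge t$, that expression is $O(V(q)P(q))$. In this case $|1-x|\ge(\sqrt2-o(1))t$, so the first term of the series $-\log(x;x)_\infty=\sum_{n\ge1}x^n/(n(1-x^n))$ gives, for small $t$,
$$\log\frac{(q;q)_\infty}{|(x;x)_\infty|}\le\frac q{|1-x|}-\frac q{1-q}\le-\frac1{4t}.$$
Thus $|\Delta(x)|\le e^{(\gamma-\delta)/t}$ on the whole circle, for some $\delta$. By Cauchy's estimate on the circle of radius $e^{-(1-\epsilon)t}$, the coefficients $\Delta_N$ satisfy
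$$\sum_N|\Delta_N|\,q^N\le\frac1{1-e^{-\epsilon t}}\exp\frac{\gamma-\delta}{(1-\epsilon)t}.$$
For small fixed $\epsilon>0$, this proves the claim.

Hence $kTP+Z\sim Y$, by a step (P). Let $Y'$ and $Z'$ be obtained from $Y$ and $Z$ by replacing each $P_i$ by $S_i$. Then $Y\sim Y'$ and $Z\sim Z'$ by rule (a). The families $kTS+Z'$ and $Y'$ are unramified, and they have the same power series as $kTP+Z$ and $Y$. So they form a step (R). Altogether,
$$kTP+Z\sim Y\sim Y'\sim kTS+Z'\sim kTS+Z.$$
Rules (c) and (b) now give $P\sim S$.
\end{proof}

To apply the theorem, we need to know which sines lie in $E_0$.

\begin{lemma}\label{sines}
Let $j/d$ be in lowest terms, with $0<j/d<1/2$. Then $\sin(\pi j/d)\in E_0$ if and only if $d\in\{3,4,6,10,12\}$.
\end{lemma}

\begin{proof}
We have $\sin(\pi j/d)=\cos\big(2\pi(d-2j)/4d\big)$. The reduced denominator $n$ of $(d-2j)/4d$ is $4d$ if $d$ is odd, $2d$ if $4\mid d$, and $d$ or $d/2$ otherwise. The cosine generates a real field with Galois group $(\Z/n\Z)^\times/\{\pm1\}$. So it lies in $E_0$ exactly when every unit modulo $n$ has square $\pm1$.

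All the squares equal $1$ exactly when $n\mid24$. In the remaining case $-1$ is a square, so neither $3$ nor $4$ divides $n$. Each odd prime power dividing $n$ then has a cyclic unit group of order dividing $4$, and hence equals $5$. This leaves $n=5$ and $n=10$, which both qualify. The list of values of $d$ follows.
\end{proof}

\begin{theorem}\label{rrthm}
Neither of the Rogers--Ramanujan identities \textup{(\ref{rr})} is elementary. Each of them follows from the other, and the identity obtained by squaring either of them is elementary.
\end{theorem}

\begin{proof}
The two values of $\xi$ are $2\sin(\pi/5)$ and $2\sin(2\pi/5)$. Their ratio is $(\sqrt5-1)/2$, and their squares are $(5\mp\sqrt5)/2$. Apply Theorem \ref{main} and Lemma \ref{sines}.
\end{proof}

Let $M=2k+\varepsilon$, where $k\ge2$ and $\varepsilon\in\{0,1\}$, and let $1\le j<M/2$. The identities of Andrews--Gordon and Bressoud \cite{An,Br} state that
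\begin{equation}\label{agb}
\sum_{n_1\ge\dots\ge n_{k-1}\ge0}
\frac{q^{n_1^2+\dots+n_{k-1}^2+n_j+\dots+n_{k-1}}}{(q^{2-\varepsilon};q^{2-\varepsilon})_{n_{k-1}}\prod_{i=1}^{k-2}(q;q)_{n_i-n_{i+1}}}
=\prod_{\substack{0<a<M\\ a\ne j,\,M-j}}\frac1{(q^a;q^M)_\infty}.
\end{equation}

\begin{theorem}
The identity \textup{(\ref{agb})} is elementary if and only if $M/\gcd(j,M)\in\{3,4,6,10,12\}$. The G\"ollnitz--Gordon identity
$$\sum_{n\ge0}\frac{q^{n^2}(-q;q^2)_n}{(q^2;q^2)_n}=\frac1{(q,q^4,q^7;q^8)_\infty}$$
is not elementary.
\end{theorem}

\begin{proof}
The product $\prod_{0<a<M/2}2\sin(\pi a/M)$ equals $\sqrt M$ or $\sqrt{M/2}$. So in (\ref{agb}) we have $\xi\in E_0$ if and only if $\sin(\pi j/M)\in E_0$. In the second identity, $\xi=2\sin(\pi/8)$. Apply Theorem \ref{main} and Lemma \ref{sines}.
\end{proof}

\begin{theorem}
Let $p\ge5$ be a prime. No identity \textup{(\ref{agb})} with $M=p$ follows from the set of all the identities of Rogers--Ramanujan type of modulus prime to $p$. In particular, there is no finite set of identities of Rogers--Ramanujan type from which all the others follow.
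\end{theorem}

\begin{proof}
Consider the automorphism of the union of the cyclotomic fields that raises the roots of unity of $p$-power order to the fourth power, and fixes those of order prime to $p$. It fixes $\xi(P)$ whenever the modulus of $P$ is prime to $p$. It also fixes $E_0$ pointwise, because $4$ is a square modulo $p$. On the other hand, $\sin(\pi j/p)=\pm\sin(2\pi u/p)$ for some $u$ prime to $p$, and $\sin(2\pi u/p)$ is sent to $\sin(8\pi u/p)$. These two numbers differ, since $4u\not\equiv u\pmod p$. Apply Theorem \ref{main}.
\end{proof}

We close with two remarks on the hypotheses, and a question.

\begin{remark}
The bound on $\gamma(Z)$ in rule (c) is exactly where the proof of Garsia and Milne fails to be elementary. Let $S=P$ be the first identity in (\ref{rr}). For $\varepsilon=0,1$, put
$$\Theta_\varepsilon=\sum_{n\equiv\varepsilon\ (\mathrm{mod}\ 2)}\frac{q^{n(5n+1)/2}}{(q;q)_\infty}.$$
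Schur's identity $S+\Theta_1=\Theta_0$ is a step (R). Warnaar's bijection turns each $\Theta_\varepsilon$ into a product, and the triple product identity $P+\Theta_1=\Theta_0$ then becomes a step (P). Thus $S+\Theta_1\sim P+\Theta_1$, but $\gamma(\Theta_1)=\pi^2/6$, whereas $\gamma(S)=\pi^2/15$. Theorem \ref{rrthm} says that, if arbitrary summands may be canceled, then every derivation of (\ref{rr}) from our steps contains an exponential cancellation of this kind.
\end{remark}

\begin{remark}\label{scope}
Since the steps are granted without proof, the negative half of Theorem \ref{main} holds however they are realized by bijections. For the same reason, its positive half is a reduction to steps, and does not by itself produce an explicit bijection.

Our model requires the number of steps to be independent of the size of the partition, and the intermediate sets to be families. We therefore do not claim that it contains all of Pak's geometric bijections. Nor does it contain D. Stanton's recent identity \cite{St},
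$$\frac1{1-x}\sum_{n\ge0}\frac{x^nq^{n^2}}{(q;q)_n}=\sum_{n_0,\dots,n_4\ge0}\ \prod_{i=0}^4\frac{(xq^i)^{n_i}\,q^{5n_in_{i+2}}}{(q^5;q^5)_{n_i}}\qquad(\text{indices modulo }5),$$
from which he deduces the first identity in (\ref{rr}) by a limit and an explicit bijection. Its quadratic form vanishes on the coordinate axes, and its indices are not free in the sense of Definition \ref{term}. Theorem \ref{rrthm} shows that a proof without exponential cancellation has to leave our model in some way.
\end{remark}

\begin{question}
Let $S=P$ be an identity in which $S$ is unramified and $P$ is a product that is not symmetric. By Theorem \ref{dehn}, if the identity is elementary, then $\Gamma(P)\in K$. Does the converse hold?
\end{question}

\end{document}
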